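# On Characters of Affine Temperley–Lieb Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Green's classification of the finite-dimensional simple modules for the affine Temperley–Lieb algebra of type $A$. We show from the defining relations that the characters in question are determined by the eigenvalues of certain Coxeter elements. No basis of the algebra and no cellular structure is needed.

## 1. Introduction

The affine Temperley–Lieb algebra is obtained by arranging the generators of the algebra of [14] around a cycle. Martin and Saleur [12] studied its representations in even rank. Green [8, Theorems 4.1.3 and 4.2.2] classified its finite-dimensional simple modules in every rank, apart from one family which occurs only in even rank.

The proof in [8] starts from the theorem of Fan and Green [5] that the algebra is faithfully represented by diagrams on a cylinder. It passes to larger diagram algebras, shows that certain finite-dimensional quotients of these are cellular, and then restricts back, treating odd and even rank separately. The other treatments known to us [7, 9, 11] apply forms of cell theory directly to a basis of diagrams. To use them for the algebra given by generators and relations, one again needs a theorem identifying it with an algebra of diagrams.

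Here we replace both the faithfulness theorem and the cell theory by an argument with characters. A character does not change when a word in the generators is rotated, and words which may be rotated are much easier to reduce than ordinary ones. Diagrams are needed only to exhibit the modules. The one result we quote is the linear independence of irreducible characters.

Several of the ingredients have precedents. The reduction of traces to words of minimal length is familiar for Hecke algebras [6, 10], and a different determining set for traces on our algebra appears in [1]. The combinatorial core of Proposition 3.1.1 is Pétréolle's description [13, §2.1] of the cyclically fully commutative elements [2] of affine type $A$. Lemma 3.1.2 is a well-known fact about Coxeter elements (see [3]), the slides of §3.2 correspond to the "neighbours" of [5, §3.1], and the modules of §4.1 are the standard ones of [7, 12]. We prove what we need of each. Our contribution is to derive the classification from them.

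We fix notation in §2, compute characters in §3, and deduce the classification in §4, for odd and even rank together. As in [8], all modules are finite-dimensional, and we leave aside those not annihilated by the ideal $I_0$ of §2.2.

## 2. Affine Temperley–Lieb Algebras

Throughout, $n\ge 3$, $K$ is an algebraically closed field of any characteristic, and $\delta$ is any nonzero element of $K$. This includes the case $\delta=v+v^{-1}$, with $v$ an indeterminate, considered in [8].

### 2.1 Generators and relations

We call $1,\dots,n$ *letters* and read them modulo $n$. The *neighbours* of $i$ are $i-1$ and $i+1$.

**Definition 2.1.1.** The algebra $A=TL(\widehat A_{n-1})$ is the unital $K$-algebra with generators $E_1,\dots,E_n$ and relations
$$E_i^2=\delta E_i,\qquad E_iE_{i\pm1}E_i=E_i,\qquad E_iE_j=E_jE_i\quad (j\ne i\pm1).$$

A word in the letters also stands for the corresponding product of generators. If the words $x$ and $y$ contain neither $i$ nor its neighbours, then
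$$E_i\,x\,E_i=\delta E_i\,x,\qquad E_i\,x\,E_{i\pm1}\,y\,E_i=E_i\,xy. \tag{1}$$

**Lemma 2.1.2.** *If two words have the same subword in the letters $i,i+1$ for every $i$, then they are equal in $A$.*

*Proof.* Suppose the first word begins with $i$. Then $i$ occurs in the second word, and no neighbour precedes its first occurrence. Commute this occurrence to the front, and apply induction to the remaining letters. ∎

**Definition 2.1.3.** A set $U$ of letters is *independent* if no two of its members are neighbours; we then put $E_U=\prod_{i\in U}E_i$. A *Coxeter word* is a word containing each letter exactly once. Its *descents* are the letters $i$ which come later in the word than $i+1$.

An independent set has at most $n/2$ members, and a Coxeter word has between $1$ and $n-1$ descents.

### 2.2 Diagrams

We recall the notation in which the classification is stated. A *diagram* is a system of disjoint curves in the strip $\mathbb R\times[0,1]$, invariant under translation by $n$ and taken up to isotopy. It consists of *edges*, which pair off the nodes $\mathbb Z\times\{0,1\}$, and finitely many infinite horizontal lines. An edge is *vertical* if it joins the two rows. Edges and loops are counted modulo translation by $n$.

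The diagrams form a basis of an algebra $D_n$. The product $DD'$ is found by placing $D$ above $D'$ and replacing each closed loop by a factor $\delta$. It has no more vertical edges than either factor.

Send $E_i$ to the diagram which joins $i$ to $i+1$ in each row, periodically, and joins all other nodes straight across. These diagrams satisfy the defining relations, so we obtain a homomorphism $\pi:A\to D_n$. It takes each word to a power of $\delta$ times a diagram. Let $I_0$ be the ideal of $A$ spanned by the words whose diagrams have no vertical edge. If $n$ is odd then $I_0=0$.

Now let $D$ be a diagram with $t>0$ vertical edges. Its other edges form a top *pattern* $S_1$ and a bottom pattern $S_2$. Each pattern leaves $t$ nodes per period *free*. The set $P(t)$ of such patterns is finite, because no edge of a pattern can enclose a free node. (In [8], patterns are recorded as annular involutions with $t$ fixed points.)

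List the free nodes of $S_1$ as $\dots<a_0\le0<a_1<\cdots$ and those of $S_2$ as $\dots<b_0\le 0<b_1<\cdots$. Vertical edges do not cross, so there is an integer $w$ such that $b_r$ is joined to $a_{r+w}$ for all $r$. This is the winding number of [8], namely the signed number of vertical edges crossing the line $x=1/2$. We write $D=[S_1,S_2,w]$. Every triple in $P(t)\times P(t)\times\mathbb Z$ describes exactly one diagram.

**Remark 2.2.1.** In [8], $A$ is identified with $\pi(A)$ by means of [5]. We do not use the injectivity of $\pi$. We shall prove that the representations $\rho$ being classified factor through $\pi$, which gives a meaning to $\rho(D)$ for every diagram $D\in\pi(A)$.

## 3. Characters

A *trace* is a linear map $f:A\to K$ with $f(ab)=f(ba)$ for all $a,b\in A$. The character $\chi_M$ of a module $M$ is an example.

### 3.1 Cyclic words

**Proposition 3.1.1.** *Let $f$ be a trace which vanishes on $E_U$ for every independent set $U$, and on $c^m$ for every Coxeter word $c$ and every $m\ge1$. Then $f=0$.*

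*Proof.* Suppose not, and let $z$ be a shortest word with $f(z)\neq0$. Rotating $z$ does not change $f(z)$, so we write $z$ around a circle. The occurrences of a letter $i$ cut the circle into arcs, which we call *$i$-gaps*. If $i$ occurs more than once, then each $i$-gap contains at least two occurrences of neighbours of $i$, since otherwise (1) would shorten a rotation of $z$.

We claim that no $i$-gap contains the same neighbour of $i$ twice. Take a shortest gap for which this fails, over all $i$. By symmetry we may assume that the neighbour is $i+1$. Two successive occurrences of $i+1$ in this gap bound a shorter $(i+1)$-gap, which does not contain $i$. By the first paragraph, that gap contains $i+2$ twice, a contradiction.

Suppose some letter $i$ occurs $m\geq2$ times. Then each $i$-gap contains each neighbour of $i$ exactly once, so $i+1$ also occurs $m$ times and alternates with $i$. Continuing with $i+1,i+2,\dots$, we find that every letter occurs $m$ times and alternates with its successor. By Lemma 2.1.2, $z=c^m$, where $c$ is the Coxeter word formed by the first occurrences of the letters in $z$. This contradicts the hypothesis.

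The letters of $z$ are therefore distinct. By hypothesis, they are not all the letters and they do not form an independent set. So $z$ contains a maximal run of at least two consecutive letters, and an end $i$ of this run has exactly one neighbour $j$ in $z$. After a rotation, $z=E_ixE_jy$, and (1) gives
$$\delta f(z)=f(E_iz)=f(zE_i)=f(E_ixy).$$
Since $\delta\ne0$, this contradicts the minimality of $z$. ∎

**Lemma 3.1.2.** *For a trace $f$ and $m\geq 1$, the value $f(c^m)$ depends only on the number of descents of the Coxeter word $c$.*

*Proof.* By Lemma 2.1.2, $c$ is determined as an element of $A$ by its set of descents. If exactly one of $i-1$ and $i$ is a descent, then $i$ precedes both its neighbours or follows both, so it can be commuted to one end of $c$. Moving it to the other end preserves $f(c^m)$, and changes the descent set by interchanging $i-1$ and $i$. Such interchanges connect any two sets of letters of the same size. ∎

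### 3.2 Slides

Suppose an independent set $U$ contains $j+1$ but not $j-1$. Replacing $j+1$ by $j$ gives another independent set $U'$. We call this the *slide* $j+1\to j$.

We have $E_U=E_{j+1}x$ and $E_{U'}=E_jx$, where $x$ commutes with $E_j$ and $E_{j+1}$. Since $E_{j+1}E_jE_{j+1}=E_{j+1}$ and $E_jE_{j+1}E_j=E_j$, it follows for any module $M$ that
$$E_j:E_UM\to E_{U'}M\ \text{ is a bijection with inverse }E_{j+1}. \tag{2}$$

**Definition 3.2.1.** Put $e_0=c_0=1$. For $1\le k<n/2$, put $e_k=E_1E_3\cdots E_{2k-1}$ and
$$c_k=(E_{2k-1}\cdots E_3E_1)(E_{2k}\cdots E_4E_2)(E_{2k+1}E_{2k+2}\cdots E_n),$$
$$\bar c_k=(E_{n+1}E_n\cdots E_{2k+2})(E_3E_5\cdots E_{2k+1})(E_2E_4\cdots E_{2k}).$$

For $k\geq1$, the Coxeter word $c_k$ has the $k$ descents $2,4,\dots,2k-2$ and $n$. The word $\bar c_k$ is obtained by reversing $c_k$ and adding $1$ to each letter, so it has $n-k$ descents. Both lie in $e_kA$. For $\bar c_k$, this holds because $E_{n+1}=E_1$ and $E_3,E_5,\dots,E_{2k-1}$ commute with the first bracket.

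**Lemma 3.2.2.** *Let $M$ be a module and let $1\le k<n/2$.*

(i) *If $U$ is an independent set of size $k$, then $\dim E_UM=\dim e_kM$.*

(ii) *The elements $c_k$ and $\bar c_k$ act on $e_kM$ as mutually inverse bijections.*

*Proof.* (i) Apply slides $j+1\to j$ with $1\le j<n$ for as long as possible. In the final set, each member $i\neq1$ is accompanied by $i-2$. This set is therefore $\{1,3,\dots,2k-1\}$, the alternative $\{2,4,\dots,n\}$ being excluded by $k<n/2$. Now use (2).

(ii) The following $n$ slides, performed in order, take $\{1,3,\dots,2k-1\}$ to itself:
$$\begin{gathered}1\to n\to n-1\to\dots\to 2k+1;\\ 3\to2,\quad 5\to4,\quad\dots,\quad 2k+1\to2k;\\ 2\to1,\quad 4\to3,\quad\dots,\quad 2k\to2k-1.\end{gathered}\tag{3}$$
The composite of the corresponding bijections (2) is $c_k$, and its inverse is $\bar c_k$. ∎

### 3.3 The spectrum of a module

Let $\Lambda$ consist of the pair $(0,1)$ and the pairs $(k,\alpha)$ with $1\le k<n/2$ and $\alpha\in K^\times$. Let $\mathbb Z\Lambda$ be the free abelian group on $\Lambda$.

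**Definition 3.3.1.** The *spectrum* $\sigma(M)\in\mathbb Z\Lambda$ of a module $M$ is the element in which the coefficient of $(k,\alpha)$ is the algebraic multiplicity of $\alpha$ as an eigenvalue of $c_k$ on $M$.

**Proposition 3.3.2.** *Let $M,M_1,\dots,M_r$ be modules annihilated by $I_0$. If $\sigma(M)=\sum_i m_i\sigma(M_i)$ with $m_i\in\mathbb Z$, then $\chi_M=\sum_i m_i\chi_{M_i}$.*

*Proof.* By Proposition 3.1.1, it is enough to express each of the values $\chi_M(E_U)$ and $\chi_M(c^m)$ as an additive function of $\sigma(M)$.

Fix $0\le k<n/2$, and let $\alpha_1,\dots,\alpha_d$ be the nonzero eigenvalues of $c_k$ on $M$, with multiplicity. As $c_k$ maps $M$ into $e_kM$ and is invertible there, these are its eigenvalues on $e_kM$, and $d=\dim e_kM$. If $|U|=k$, then $E_U$ acts on its image as $\delta^k$. Lemmas 3.1.2 and 3.2.2 now give
$$\begin{aligned}\chi_M(E_U)&=\delta^kd&&\text{if }|U|=k,\\ \chi_M(c^m)&=\alpha_1^m+\dots+\alpha_d^m&&\text{if $c$ has $k$ descents},\\ \chi_M(c^m)&=\alpha_1^{-m}+\dots+\alpha_d^{-m}&&\text{if $c$ has $n-k$ descents}.\end{aligned}$$

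There remain, for even $n$, the cases where $|U|=n/2$ or $c$ has $n/2$ descents. Here the values are $0$, because $I_0$ contains both $E_U$ and the Coxeter word $(E_1E_3\cdots E_{n-1})(E_2E_4\cdots E_n)$, which has $n/2$ descents. ∎

## 4. Classification of Simple Modules

### 4.1 Standard modules

Fix $(k,\alpha)\in\Lambda$ with $k\ge1$. Put $t=n-2k$, choose $\beta\in K$ with $\beta^2=\alpha$, and write $\pi(e_k)=[T,T,0]$.

The diagrams with fewer than $t$ vertical edges span an ideal $J$ of $D_n$. Multiplying $[S,T,w]$ on the left by a diagram either keeps the bottom pattern $T$ or lowers the number of vertical edges. So the diagrams $[S,T,w]$ with $S\in P(t)$ and $w\in\mathbb Z$ form a basis of a left ideal $V$ of $D_n/J$.

The linear map $\tau:[S,T,w]\mapsto[S,T,w+1]$ commutes with left multiplication, since it merely moves the lower end of each vertical edge to the previous free node of $T$. Hence
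$$W=V/(\tau-\beta)V$$
is a $D_n$-module annihilated by $J$. It has a finite basis consisting of the images $v_S$ of the diagrams $[S,T,0]$. We regard it as an $A$-module through $\pi$.

**Lemma 4.1.1.** (i) *For $S_1,S_2\in P(t)$, the diagram $[S_1,S_2,w]$ maps $W$ into $Kv_{S_1}$, and $[S_1,S_2,w+1]$ acts on $W$ as $\beta[S_1,S_2,w]$ does.*

(ii) *We have $\pi(c_ke_k)=[T,T,2]$, and hence $c_kv_T=\alpha v_T$.*

*Proof.* (i) Whether the product $[S_1,S_2,w][S,T,0]$ retains $t$ vertical edges depends only on $S_2$ and $S$. If it does, its top pattern is $S_1$. Raising $w$ by $1$ then moves the upper end of each vertical edge of the product to the next free node of $S_1$, and changes nothing else.

(ii) Suppose a diagram has the same top pattern as $\pi(E_U)$, and that the slide $j+1\to j$ takes $U$ to $U'$. Then its top node $j$ is free. Left multiplication by $\pi(E_j)$ creates no loop, produces the top pattern of $\pi(E_{U'})$, and moves the upper end of one vertical edge from $j$ to $j+2$.

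The $n$ slides (3) thus take $[T,T,0]$ to a diagram $\pi(c_ke_k)=[T,T,w]$, moving the upper ends of the $t$ vertical edges to the right by a total of $2n$. Since $a_{r+t}=a_r+n$, this total is also $\sum_{r=1}^t(a_{r+w}-a_r)=wn$. So $w=2$. ∎

The lemma shows that $c_kW\subseteq e_kW\subseteq Kv_T$, so $\alpha$ is the only nonzero eigenvalue of $c_k$ on $W$ and has multiplicity one. Moreover $I_0$ annihilates $W$, as does $c_l\in e_lA$ for $k<l<n/2$, because $\pi$ sends these into $J$.

**Definition 4.1.2.** Let $L(k,\alpha)$ be the composition factor of the $A$-module $W$ on which $c_k$ has the eigenvalue $\alpha$. Let $L(0,1)$ be the *trivial* module, of dimension $1$, on which every $E_i$ acts as $0$.

These modules are simple and annihilated by $I_0$. For every $(k,\alpha)\in\Lambda$ we have
$$\sigma(L(k,\alpha))=(k,\alpha)+\bigl(\text{terms }(l,\gamma)\text{ with }l<k\bigr). \tag{4}$$

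### 4.2 The main theorem

We use the following standard consequence of the density theorem [4, Theorem 3.6.2]: *for any algebra over an algebraically closed field, the characters of pairwise nonisomorphic finite-dimensional simple modules are linearly independent.* It holds in every characteristic, since some element of the algebra acts as an idempotent of rank one on any chosen member of a finite list of such modules, and as zero on the others.

**Theorem 4.2.1.** *Up to isomorphism, the finite-dimensional irreducible representations $\rho$ of $TL(\widehat A_{n-1})$ with $\rho(I_0)=0$ consist of the trivial representation and exactly one further representation for each pair $(\alpha,t)$ with*
$$\alpha\in K^\times,\qquad 0<t<n,\qquad t\equiv n\pmod 2.$$
*The representation attached to $(\alpha,t)$ factors through $\pi$. The integer $t$ is the least number of vertical edges in a diagram $D\in\pi(A)$ with $\rho(D)\ne0$, and $\alpha$ is the unique scalar such that*
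$$\rho([S_1,S_2,w+2])=\alpha\,\rho([S_1,S_2,w])$$
*whenever $S_1,S_2\in P(t)$ and these diagrams lie in $\pi(A)$.*

*Proof.* By (4), the modules $L(\lambda)$ for $\lambda\in\Lambda$ are pairwise nonisomorphic. By (4) and induction on $k$, their spectra generate $\mathbb Z\Lambda$.

Let $M$ be any simple module annihilated by $I_0$, and write $\sigma(M)=\sum_\lambda m_\lambda\,\sigma(L(\lambda))$ as a finite sum. Proposition 3.3.2 gives $\chi_M=\sum_\lambda m_\lambda\,\chi_{L(\lambda)}$. By linear independence of characters, $M$ is isomorphic to one of the $L(\lambda)$.

Attach to $(\alpha,t)$ the representation $\rho$ afforded by $L(k,\alpha)$, where $t=n-2k$. As a subquotient of $W$, it factors through $\pi$, kills the diagrams with fewer than $t$ vertical edges, and satisfies the displayed equation by Lemma 4.1.1(i). Finally, $\rho(e_k)\neq0$, because $c_k\in e_kA$ has a nonzero eigenvalue. The diagrams $\pi(e_k)=[T,T,0]$ and $\pi(c_ke_k)=[T,T,2]$ therefore show that $t$ and $\alpha$ are characterised as stated. ∎

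**Remark 4.2.2.** For odd $n$ the condition on $I_0$ is empty, and this is [8, Theorem 4.1.3]. For even $n$ it is [8, Theorem 4.2.2], where our $t$ is written as $2t$. The proof also identifies the parameter $\alpha$ without diagrams: it is the value of the character at the Coxeter word $c_k$.
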